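\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[sc, small, center]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
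\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\bf TWISTED EQUIVARIANT ELLIPTIC COHOMOLOGY\\ AND THE K-THEORY OF THE INERTIA GROUPOID}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm

\begin{abstract}
We prove an elliptic counterpart of the Freed--Hopkins--Teleman theorem, with complex coefficients, for every compact Lie group $G$ and every compact $G$-manifold $X$. At a negative level and over any complex elliptic curve, the twisted equivariant elliptic cohomology of $X$ is naturally isomorphic to the twisted K-theory of its inertia groupoid. The proof localises both theories at commuting pairs, which are the holonomies of the frames of Rezk and Spong, and it computes them from theta functions and the cohomology of orbit spaces.
\end{abstract}

\tableofcontents

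\footnotetext{2020 Mathematics Subject Classification 55N34, 19L50}

\section{Introduction}

Since Witten's work on the elliptic genus \cite{Witten}, the elliptic cohomology of a space has been expected to resemble the K-theory of its free loop space. For the classifying space of a compact Lie group $G$ both sides of this comparison have a precise meaning. A level $\ell\in H^4(BG;\Z)$ twists Grojnowski's equivariant elliptic cohomology \cite{Groj} by a line bundle on the moduli space of flat $G$-bundles over an elliptic curve. Its transgression $\kappa\in H^3_G(G;\Z)$ twists the K-theory of $G$ acting on itself by conjugation, and Freed, Hopkins and Teleman identified the resulting group in terms of representations of loop groups \cite{FHT3}.

The problem of comparing these two twisted theories appears in several forms in \cite{ABG}, \cite{Kitchloo}, \cite{Luecke}, \cite[Section 5]{Lurie} and \cite{Rezk}. For finite $G$ the comparison is a matter of character theory \cite{Devoto,FQ,Ganter,Willerton}. For simple and simply connected $G$ acting on a point, both sides are described by the loop group, by \cite{Ando} and \cite{FHT3}. For these groups Kitchloo \cite{Kitchloo} builds an elliptic theory out of a K-theory of loop spaces which is equivariant for loop rotation. Luecke \cite{Luecke} gives an integral construction at the Tate curve by completing such a theory, and relates it to \cite{FHT3}. His is the closest earlier work. Other recent approaches through loop spaces are \cite{BK} and \cite{DH}. To our knowledge there is no comparison theorem for general compact Lie groups, even for the action on a point.

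We prove one, with complex coefficients, for all compact Lie groups, all compact $G$-manifolds and all complex elliptic curves. It involves no completion and no loop rotation. We work one maximal torus at a time, as in Spong's construction of equivariant elliptic cohomology out of double loop spaces \cite{Spong}, which carries out a plan of Rezk and does not treat levels or K-theory.\\

\noindent{\bf Summary of the argument.} Let $P$ be a principal $G$-bundle over a 2-torus. The idea of \cite{Spong} is to regard a flat connection on $P$ as a \emph{frame}, that is, as an action of the plane on $P$ through a torus $T\le\Aut(P)$. The $T$-equivariant cohomology of $\Map_G(P,X)$ then localises at each frame to the set of points of $X$ fixed by the holonomy, and this set can only shrink when the frame is perturbed. The holonomies of the frames in one maximal torus sweep out an abelian variety $Y=gS\times hS$, where $S\le G$ is a torus. We call $Y$ a \emph{sector}. It carries a line bundle $\cL$ determined by $\ell$, and an action of a finite group $W$.

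Twisted elliptic cohomology is computed by a complex of sheaves on the space of pairs consisting of a point of $Y$ and an $S$-orbit in its fixed set. We show that twisted K-theory is computed by a second complex on the same set of pairs, with the complex structure of $Y$ replaced by a foliation by real tori. We filter both complexes by the dimension $r$ of the isotropy group. At a negative level the $r$th stratum contributes only top-degree cohomology classes of $r$-dimensional subvarieties, or of $r$-dimensional leaves. Such a class can be supported at generic frames, and a generic frame fixes no point with smaller isotropy. Both filtrations therefore split. The summands are matched by taking Fourier coefficients of theta functions.\\

\noindent{\bf Main results.} The level $\ell$ determines an invariant symmetric bilinear form $\langle\,,\rangle$ on $\fg=\Lie G$. We call a compact $G$-manifold \emph{negative} if this form is negative definite on the Lie algebra of every isotropy group. If the form is negative definite on $\fg$, then every compact $G$-manifold is negative. A manifold with finite isotropy groups is negative at every level. The inertia groupoid of $X$ is the action groupoid of the $G$-space
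\[
\Lambda X:=\{(h,x)\in G\times X \mid hx=x\},
\]
to which we pull back $\kappa$ along $(h,x)\mapsto h$. Fix $\tau$ in the upper half plane. We write ${}^\ell\Ell_G^*(X)$ for the derived global sections of the equivariant elliptic cohomology of $X$ over the curve $\C/(\Z+\tau\Z)$, twisted by $\ell$ (Definition \ref{elldef}).\\

\noindent THEOREM A. {\em Let $G$ be a compact Lie group and let $\ell\in H^4(BG;\Z)$. There is an isomorphism of $\Z/2$-graded vector spaces
\[
{}^\ell\Ell_G^*(X)\ \cong\ {}^\kappa K_G^*(\Lambda X)\otimes\C
\]
which is natural in the negative $G$-manifold $X$.}\\

The isomorphism depends on auxiliary choices, which are made once for all $X$. The sign of the level matters, as Example \ref{sharp} shows. We make no claim about integral coefficients.

We obtain Theorem A by computing both sides. A \emph{flat of rank $r$} in a sector $Y$ is an orbit $F$ of $S_F\times S_F$, where $S_F\le S$ is a subtorus of dimension $r$. Let $X_F$ be the set of points of $X$ which are fixed by every pair in $F$ and whose isotropy group in $S$ has dimension exactly $r$.\\

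\noindent THEOREM B. {\em Both sides in Theorem A are naturally isomorphic to the finite-dimensional space
\[
\bigoplus_{Y}\Big(\bigoplus_{F\subset Y} H^{r}(F;\cO(\cL|_F))\otimes H_c^{*-r}(X_F/S)\Big)^{W}.
\]
Here $Y$ runs over the conjugacy classes of sectors, $F$ runs over the flats in $Y$, and $r$ is the rank of $F$.}\\

In particular, the dimension of ${}^\ell\Ell_G^*(X)$ does not depend on the elliptic curve.\\

\noindent{\bf Relationship to loop groups.} Suppose that $\ell$ is negative definite and that $X$ is a point. Only the flats $F=Y$ contribute, and Serre duality gives
\begin{equation}\label{verlinde}
\big({}^\kappa K_G^i(G)\otimes\C\big)^\vee\ \cong \bigoplus_{\dim_\C Y\equiv i\ (2)} H^0\big(Y;\cL^{-1}\otimes\Omega_Y^{\mathrm{top}}\big)^W .
\end{equation}
The line bundle $\cL^{-1}$ is ample, so the right hand side is a space of nonabelian theta functions. By \cite{FHT3}, the left hand side counts graded positive energy representations of the twisted loop groups of $G$ at a shifted level. Thus \eqref{verlinde} is the genus one Verlinde correspondence for an arbitrary compact Lie group. All components of the moduli space are needed, including those of topologically nontrivial bundles (Example \ref{o2}).\\

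\noindent{\bf Outline of the paper.} Section \ref{s2} introduces sectors, their frames and the line bundle $\cL$. Section \ref{s3} proves a splitting theorem for a class of complexes of sheaves. Sections \ref{s4} and \ref{s5} apply it to elliptic cohomology and to K-theory. Section \ref{s6} deduces the main results and ends with the calculation on theta functions that they require.\\

\noindent{\bf Notation and conventions.} The letter $X$ denotes a compact smooth $G$-manifold, possibly with boundary, and maps between such manifolds are smooth and equivariant. Ordinary cohomology has complex coefficients unless others are shown. For a torus $S$ we identify $H^2(BS;\Z)$ with the lattice dual to the kernel of $\exp:\fs\to S$. With this normalisation, the real class of $\ell$ is the polynomial $\frac12\langle\xi,\xi\rangle$. We write $Z(-)$ for centralisers in $G$, $S_x$ for isotropy groups, $(-)^0$ for identity components and $(-)_{hG}$ for Borel constructions. The class $\kappa$ is the integral over $S^1$ of the pullback of $\ell$ to $S^1\times\Map(S^1,BG)\simeq S^1\times G_{hG}$, and we fix a twisting that represents it. Complex conjugation identifies the groups ${}^\kappa K$ and ${}^{-\kappa}K$, so we are free to choose the sign of $\kappa$.

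\section{Sectors and frames}\label{s2}

\subsection{Sectors}

Let $C\subset G\times G$ be the space of commuting pairs. For connected $G$ the following description of $C/G$ is contained in \cite{BFM}.

\begin{definition}
A \emph{sector} is a subset $Y=gS\times hS$ of $C$, where $(g,h)\in C$ and $S$ is a maximal torus of $Z(g,h)$. Its \emph{leaves} are the subsets $\{g'\}\times hS$ with $g'\in gS$. We write $N$ for the stabiliser of $Y$ under conjugation, $W$ for $N/S$, and $A$ for the closed abelian subgroup generated by $g$, $h$ and $S$.
\end{definition}

\begin{lemma}\label{sectors}
\begin{enumerate}[(i)]
\item The sectors through a pair $y\in C$ correspond bijectively to the maximal tori of $Z(y)$, and so do the leaves through $y$.
\item The group $W$ is finite.
\item There are finitely many conjugacy classes of sectors, and $C/G$ is the disjoint union of the corresponding spaces $Y/W$. For fixed $g$, the leaves with first coordinate $g$ form finitely many $Z(g)$-conjugacy classes.
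\end{enumerate}
\end{lemma}

\begin{proof}
(i) A torus containing $S$ centralises one pair in $Y$ if and only if it centralises all of them. So $S$ is a maximal torus of $Z(y)$ for every $y\in Y$.

(ii) The compact group $N$ normalises $S$, so any $\xi\in\Lie N$ commutes with $\fs$. Moreover $(\Ad_g^{-1}-1)\xi$ lies in $\fs$, which $\Ad_g$ fixes. Since $\Ad_g$ is semisimple, it fixes $\xi$. The same holds for $h$, so $\xi\in\fs$ by maximality.

(iii) In a compact Lie group, the elements $k\exp\xi$, with $\xi$ small and fixed by $\Ad_k$, form a slice at $k$ for conjugation. In particular, an element commuting with $k\exp\xi$ commutes with $k$ and fixes $\xi$. Apply this to $g\in G$ and then to $h\in Z(g)$. We find that a commuting pair near $y=(g,h)$ is conjugate to $(g\exp a,h\exp b)$ for commuting elements $a,b\in\Lie Z(y)$. These can be conjugated into $\fs$ inside $Z(y)$. So the union of the conjugates of a sector is open in $C$. By (i) and the conjugacy of maximal tori, sectors which meet are conjugate, and points of $Y$ which are conjugate in $G$ are conjugate under $N$. The first claim follows because $C$ is compact. The second follows in the same way from the slice at $h\in Z(g)$.
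\end{proof}

Near $y=(g,h)\in Y$ we use the coordinates $(a,b)\in\fs\times\fs$ of the point $(g\exp a,h\exp b)$. The functions
\[
z_y:=b-\tau a\ \in\ \fs\otimes\C
\]
define an $N$-invariant complex structure on $Y$.

\subsection{Frames and their fixed points}\label{frames}

Let $\Sigma=\R^2/\Z^2$. Form the principal $G$-bundle $P=(Y\times\R^2\times G)/\Z^2$ over $Y\times\Sigma$, where over $y=(g,h)$ the generators send $(s,t,k)$ to $(s+1,t,gk)$ and to $(s,t+1,hk)$. Let $P_y$ be its restriction to $\{y\}\times\Sigma$. Translations and left multiplication by $S$ generate a torus $T\le\Aut(P_y)$. Each $(a,b)\in\fs\times\fs$ gives a frame $\gamma_{a,b}:\R^2\to T$ in the sense of \cite{Spong}, by the formula
\[
\gamma_{a,b}(u,v)\cdot(s,t,k)=(s+u,\ t+v,\ \exp(-ua-vb)k).
\]
Evaluation at a base point identifies the fixed set of $\gamma_{a,b}$ in $\Map_G(P_y,X)$ with the set $X^{y'}$ of points fixed by the pair $y'=(g\exp a,h\exp b)$. On $X^y$, the complex vector $d\gamma_{a,b}(\partial_v-\tau\partial_u)$ acts, up to sign, as $z_y(y')$. The following lemma is a counterpart of the local finiteness of $\Map_G(P_y,X)$ proved in \cite[Section 6]{Spong}.

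\begin{lemma}\label{shrink}
If $(a,b)$ is sufficiently small, then $X^{y'}=\{x\in X^y \mid a,b\in\fs_x\}$.
\end{lemma}

\begin{proof}
The pairs in $Y$ which fix $x$ form the set $Y\cap(A_x\times A_x)$, which is empty or an orbit of $S_x\times S_x$. Only finitely many groups $A_x$ occur, since $X$ is compact. A small ball about $y$ meets only those components of these sets which contain $y$, and it meets each of them in the linear slice $a,b\in\fs_x$.
\end{proof}

\subsection{The Chern--Simons line bundle}

We use classical Chern--Simons theory at level $\ell$ in the following form \cite{CS,Freed}. A $G$-connection over $M\times\Sigma$ determines a hermitian line bundle with connection over the manifold $M$, functorially for maps that preserve connections. Its first Chern form is the integral over $\Sigma$ of the Chern--Weil form of $\ell$. Given a path in $M$ and an isomorphism between the connections at its two ends, the resulting holonomy is the Cheeger--Simons invariant, in $U(1)$, of the glued connection on $S^1\times\Sigma$.

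The form $-(s\,da+t\,db)$ defines a connection on $P$. It is invariant under $N$, which acts by conjugation on $Y$ and by left multiplication on $G$. We obtain an $N$-equivariant line bundle $\cL$ over $Y$ with an invariant connection $\nabla$. We orient $\Sigma$ so that its first Chern form is
\begin{equation}\label{chern}
\langle da\wedge db\rangle=\frac{i}{2\operatorname{Im}\tau}\langle dz\wedge d\bar z\rangle .
\end{equation}
This form has type $(1,1)$ and vanishes on leaves. So $\cL$ is holomorphic, and it is flat along each leaf. An element $n\in S$ acts on $\cL_y$ by the Cheeger--Simons invariant of a flat connection on the 3-torus. This invariant is constant in connected families of flat connections, so $S$ acts trivially and $\cL$ is $W$-equivariant.

\section{The splitting theorem}\label{s3}

Fix a sector $Y$. In this section $Y$ may carry either its usual topology or the \emph{leaf topology}, in which it is the topological disjoint union of its leaves. Subsets of $Y$ and of $Y\times X$ carry the induced topologies.

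\subsection{Flats and generic points}

We collect the fixed sets of all frames into the spaces
\[
\cZ(X):=\{(y,x)\in Y\times X \mid x\in X^y\}\qquad\text{and}\qquad Q(X):=\cZ(X)/S .
\]
As in the filtration of Atiyah \cite{Atiyah}, let $\cZ_{\le r}$ be the open subset where $\dim S_x\le r$ and let $\cZ_r$ be the subset where $\dim S_x=r$. Define $Q_{\le r}$ and $Q_r$ in the same way.

For a flat $F$, let $X^F$ be the set of points fixed by all pairs in $F$. Then
\[
H_F^*(X):=H_c^*(X_F/S)=H^*\big(X^F/S,\ (X^F\setminus X_F)/S\big)
\]
is a contravariant functor of $X$. We say that $F$ \emph{occurs} in $X$ if $X_F$ is nonempty, and that $F$ is \emph{negative} if $\langle\,,\rangle$ is negative definite on $\fs_F$. Only negative flats occur in a negative manifold.

A point of $F$ is \emph{generic} if the closed subgroup generated by its two coordinates contains $S_F$. The \emph{leaves of $F$} are the orbits of $1\times S_F$. Every leaf of $F$ contains generic points. Indeed, each of the countably many characters of $A$ which are nontrivial on $S_F$ takes the value $1$ only on a null subset of a coset $hS_F$.

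\begin{lemma}\label{flats}
\begin{enumerate}[(i)]
\item Finitely many flats occur in $X$, and $\cZ_r$ is the topological disjoint union of the spaces $F\times X_F$ with $F$ of rank $r$.
\item Let $F^\circ(X)$ be the complement in $F$ of all flats which occur in $X$ and do not contain $F$. This open subset of $F$ contains all generic points, and $X^y=X^F$ for $y\in F^\circ(X)$. The set $F^\circ(X)\times X_F$ is open in $\cZ(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point $(y,x)\in\cZ(X)$ lies in $F\times X_F$ for exactly one flat, namely the orbit of $y$ under $S_x^0\times S_x^0$. In the usual topology this is a component of $Y\cap(A_x\times A_x)$, so there are finitely many possibilities. Each $F\times X_F=\cZ_r\cap(F\times X^F)$ is closed in $\cZ_r$.

(ii) Suppose that a generic point $y\in F$ lies in $F'$ and that $x\in X_{F'}$. Then $y$ fixes $x$, so $S_F\le S_x^0=S_{F'}$ and $F\subset F'$. This proves the first claim. Next, let $Y^\circ\subset Y$ be the complement of the occurring flats which do not contain $F$. If $(y,x)\in\cZ(X)$ and $y\in Y^\circ$, then the flat $F'$ of $(y,x)$ contains $F$, and so $x\in X^F$. If moreover $\dim S_x$ is at most the rank $r$ of $F$, then $F'=F$. Hence $F^\circ(X)\times X_F=\cZ_{\le r}\cap(Y^\circ\times X)$, which is open.
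\end{proof}

\subsection{Pure systems}

\begin{definition}\label{pure}
A \emph{pure system} on $Y$ consists of the following $W$-equivariant data.
\begin{enumerate}[(a)]
\item For each negative $X$, a $\Z/2$-graded complex $\cC(X)$ of c-soft sheaves of complex vector spaces on $Q(X)$, together with functorial pullback maps.
\item For each negative flat $F$, of rank $r$ say, a sheaf $\cF_F$ on $F$ such that $H^p_c(F;\cF_F)=0$ for $p\ne r$, and such that the following map from cohomology with supports is surjective:
\begin{equation}\label{support}
\bigoplus_{y\in F\text{ generic}}H^r_{\{y\}}(F;\cF_F)\longrightarrow H^r_c(F;\cF_F).
\end{equation}
\item For each $X$ and $F$, a quasi-isomorphism $\epsilon_F:\pr^{-1}\cF_F\to\cC(X)|_{F\times X_F/S}$, whose source is placed in even degree. These commute with pullback along $f:X'\to X$ at all points $(y,x')\in F\times X'_F$ with $f(x')\in X_F$.
\end{enumerate}
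\end{definition}

\begin{theorem}\label{split}
For a pure system there is a $W$-equivariant isomorphism
\[
\bigoplus_{F}H_c^r(F;\cF_F)\otimes H_F^{*-r}(X)\ \xrightarrow{\ \sim\ }\ H^*\,\Gamma_c(Q(X);\cC(X)),
\]
natural in $X$, where $F$ runs over the negative flats and $r$ is the rank of $F$.
\end{theorem}

\begin{proof}
For a locally closed subset $R\subset Q(X)$, put $h(R):=H^*\Gamma_c(R;\cC(X)|_R)$. Since the sheaves are c-soft, an open subset of $R$ and its complement give a long exact sequence. The functor $\Gamma_c$ has finite cohomological dimension on these spaces, so its derived functor is computed by any complex of c-soft sheaves, bounded or not. We apply this to $\cC(X)$, regarded as a 2-periodic complex. By (c) and the K\"unneth formula,
\begin{equation}\label{kunneth}
h(U\times X_F/S)\cong H_c^*(U;\cF_F)\otimes H_F^*(X)
\end{equation}
for open $U\subset F$, compatibly with extension by zero.

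Choose right inverses $\sigma_F$ to the maps \eqref{support}. After averaging over the finite group $W$, we may assume that the family $(\sigma_F)_F$ is equivariant. It does not depend on $X$. Let $U\subset F^\circ(X)$ be any open set containing the generic points, and define $e_F$ to be the composite
\[
H^r_c(F;\cF_F)\otimes H_F^*(X)\longrightarrow H^r_c(U;\cF_F)\otimes H_F^*(X)\longrightarrow h(U\times X_F/S)\longrightarrow h(Q(X)).
\]
The first map is induced by $\sigma_F$ and the second by \eqref{kunneth}. The third is extension by zero, which is defined by Lemma \ref{flats}(ii). The composite does not depend on $U$, and the sum of the maps $e_F$ is $W$-equivariant.

We check naturality. Given $f:X'\to X$, take $U=F^\circ(X)\cap F^\circ(X')$. The map $Q(X')\to Q(X)$ is proper. By Lemma \ref{flats}(ii), the preimage of $U\times X_F/S$ is $U\times V$, where $V=(X'^F\cap f^{-1}X_F)/S$. Isotropy groups can only grow under $f$, so $V$ is an open subset of $X'_F/S$. The map $H^*_F(X)\to H^*_F(X')$ is pullback to $V$ followed by extension by zero. Since proper pullback commutes with extension by zero, (c) shows that $e_F$ commutes with $f^*$.

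It remains to prove bijectivity. If $F$ has rank $r$, then $e_F$ factors through $h(Q_{\le r})$. By Lemma \ref{flats}(i), \eqref{kunneth} and (b),
\[
h(Q_r)\cong\bigoplus_{F\text{ of rank }r}H_c^r(F;\cF_F)\otimes H_F^*(X).
\]
As each $\sigma_F$ is a right inverse, the maps $e_F$ of rank $r$ form a right inverse to the restriction $h(Q_{\le r})\to h(Q_r)$. The long exact sequence therefore gives $h(Q_{\le r})\cong h(Q_{\le r-1})\oplus h(Q_r)$, and the theorem follows by induction on $r$.
\end{proof}

\section{Twisted equivariant elliptic cohomology}\label{s4}

In this section sectors have their usual topology.

\subsection{The definition of ${}^\ell\Ell^*_G$}

To take derived global sections we need cochains. By Section \ref{frames}, the Cartan differential of the $T$-space $\Map_G(P_y,X)$ restricts on $X^y$ to $d-\iota_{z_y}$, up to a sign convention. This leads to the following complex. Gluing germs of equivariant forms in this way is due to Block and Getzler \cite{BG} for K-theory, and to Berwick-Evans and Tripathy \cite{BET} for elliptic cohomology.

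Let $(y,x)\in\cZ(X)$. Let $U\subset Y$ be a neighbourhood of $y$ as in Lemma \ref{shrink}, and let $V\subset X^y$ be an $S$-invariant open neighbourhood of $x$. Consider the smooth $S$-invariant sections of
\[
\Lambda^{0,*}T^*Y\otimes\cL\otimes\Lambda^*T^*X^y
\]
over $U\times V$, graded by total degree modulo 2. A \emph{germ at $(y,Sx)$} is the germ of such a section along $\{y\}\times Sx$. Since $X^{y'}\subset X^y$ for $y'\in U$, such a section determines by restriction a germ at every $(y',Sx')$ with $(y',x')\in\cZ(X)\cap(U\times V)$. Let $\cE(X)$ be the sheaf on $Q(X)$ of families of germs which locally arise in this way. Its stalks are the spaces of germs. It is a module over the smooth $S$-invariant functions on $Y\times X$, so it is c-soft.

On germs at $(y,Sx)$ put
\[
\delta:=\bar\partial+d-\iota_{z_y},
\]
where $d$ is the exterior derivative of $X^y$. We have $\delta^2=0$ because $z_y$ is holomorphic and the sections are invariant. The difference $z_y-z_{y'}$ is the constant $z_y(y')$, whose vector field vanishes on $X^{y'}$ by Lemma \ref{shrink}. Hence $\delta$ is an endomorphism of the sheaf $\cE(X)$.

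\begin{definition}\label{elldef}
The $\ell$-twisted equivariant elliptic cohomology of $X$ is
\[
{}^\ell\Ell_G^*(X):=\bigoplus_Y H^*\big(\Gamma(Q(X);\cE(X)),\delta\big)^W,
\]
where $Y$ runs over representatives of the conjugacy classes of sectors.
\end{definition}

\begin{lemma}\label{stalk}
Let $(y,x)\in F\times X_F$. The cohomology of the stalk of $\cE(X)$ at $(y,Sx)$ is $\cO(\cL|_F)_y$, in even degree. A holomorphic germ of $\cL$ at $y$, taken constant along $X^y$, is a cocycle which represents its restriction to $F$.
\end{lemma}

\begin{proof}
Take $V$ to be a tubular neighbourhood of the orbit $Sx$. The homotopy operator of its equivariant retraction anticommutes with $\bar\partial$ and with $\iota_{z_y}$, so we may replace $V$ by $Sx$. The invariant forms on $Sx$ are closed and form the algebra $\Lambda^*(\fs/\fs_F)^\vee$. By the Dolbeault lemma we are left with the Koszul complex on $\cO(\cL)_y$ of the components of $z_y$ in $(\fs/\fs_F)\otimes\C$. These form a regular sequence which cuts out $F$.
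\end{proof}

\begin{proposition}\label{sheaf}
Let $\pi:Q(X)\to Y$ be the projection. The cohomology sheaf of $\pi_*\cE(X)$ has stalk $H_S^*(X^y)\otimes_{\C[\fs]}\cO(\cL)_y$ at $y$, where $\C[\fs]=H^*(BS)$ acts through $z_y$.
\end{proposition}

\begin{proof}
The stalk of $\pi_*\cE(X)$ is the complex of sections over the compact fibre $X^y/S$. On this fibre, the sheaf of invariant forms tensored with the vector space $\cO(\cL)_y$ maps to $\cE(X)$. The proof of Lemma \ref{stalk} shows that this map is a quasi-isomorphism. The global sections of its source are the Cartan complex of $X^y$ tensored with the flat $\C[\fs]$-module $\cO(\cL)_y$.
\end{proof}

These stalks are glued by restriction to smaller fixed sets and translation of the coordinate. For $\ell=0$ this is the description of the sheaves of \cite{Groj} and \cite{Spong} over the curve with modulus $\tau$.

\subsection{The elliptic pure system}

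\begin{proposition}\label{ellpure}
The complexes $\cE(X)$ and the sheaves $\cF_F=\cO(\cL|_F)$ are part of a pure system.
\end{proposition}

\begin{proof}
Let $F$ be a negative flat of rank $r$. By \eqref{chern} the bundle $\cL^{-1}|_F$ is ample, so $H^p(F;\cF_F)=0$ for $p\ne r$ by Kodaira vanishing. If $r>0$, then $F\setminus\{y\}$ is a connected noncompact complex manifold of dimension $r$, and so its coherent cohomology vanishes in degree $r$ \cite{Siu}. Hence \eqref{support} is surjective. For $r=0$ this is clear.

It remains to construct $\epsilon_F$. We have $\fs=\fs_F\oplus\fs_F^\perp$, so a neighbourhood of $F$ is biholomorphic to $F\times U$, where $U$ is a ball in $\fs_F^\perp\otimes\C$ with coordinate $w$. The form \eqref{chern} is a sum of forms pulled back from the two factors. Parallel transport along the rays of $U$ therefore identifies $\cL$ with the exterior product of $\cL|_F$ and the trivial bundle on $U$ with connection form
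\[
\mu\big(\langle\bar w,dw\rangle-\langle w,d\bar w\rangle\big).
\]
Here $\mu$ is a constant that depends only on $\tau$. The function $\exp(\mu\langle w,\bar w\rangle)$ is a holomorphic section of the second factor. We send a holomorphic germ $\phi$ of $\cL|_F$ to $\phi\cdot\exp(\mu\langle w,\bar w\rangle)$, taken constant along $X$. This is a quasi-isomorphism by Lemma \ref{stalk}. It involves no choices, so it commutes with $W$ and with pullback.
\end{proof}

\section{Twisted K-theory of the inertia groupoid}\label{s5}

In this section $X$ is negative and sectors have the leaf topology.

\subsection{The twisted Chern character}

Twisted Borel cohomology ${}^\kappa H^*$ is the cohomology of the product, over all degrees, of the forms on the Borel construction, with a 3-form representing $\kappa$ added to the differential. On a manifold it is computed by the Cartan complex with formal power series coefficients. The filtration by degree is complete. So a map which induces an isomorphism in untwisted cohomology with coefficients in a flat line bundle also does so in twisted cohomology.

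Every maximal ideal of $R(G)\otimes\C$ is given by evaluating characters at an element $q=g\exp(i\eta)$ of the complexification of $G$, where $g\in G$ fixes $\eta\in\fg$. Let $D$ be the closed subgroup generated by $g$ and $\exp(\R\eta)$, and let $Z=Z(D)$. We use the following result of Freed, Hopkins and Teleman.

\begin{theorem}[{\cite[Section 3]{FHT0}}]\label{fht}
Let $M$ be a finite $G$-complex with a twisting $\kappa\in H_G^3(M;\Z)$. The completion at $q$ of the finitely generated $R(G)\otimes\C$-module ${}^\kappa K^*_G(M)\otimes\C$ is naturally isomorphic to ${}^\kappa H^*_Z(M^D;\cL(q))$.
\end{theorem}

Here $\cL(q)$ is a flat line bundle on $(M^D)_{hZ}$ with the following holonomy. Pull $\kappa$ back to $BD\times(M^D)_{hZ}$ and integrate it over a loop in the second factor. This gives a character $\chi\in H^2(BD;\Z)=\Hom(D,U(1))$, and the holonomy around the loop is $\chi(q)$, up to an overall sign convention.

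The theorem applies to $M=\Lambda X$. Indeed, $X$ is a finite $G$-complex \cite{Illman}, and each cell $G/H\times D^n$ contributes to $\Lambda X$ the product of $D^n$ with the closed manifold $G\times_HH$. So $\Lambda X$ has the $G$-homotopy type of a finite $G$-complex.

\begin{lemma}\label{unitary}
If $\eta\ne0$, then the completion of ${}^\kappa K^*_G(\Lambda X)\otimes\C$ at $q$ is zero.
\end{lemma}

\begin{proof}
The space $(\Lambda X)^D$ consists of the pairs $(h,x)\in Z\times X^D$ with $hx=x$. We may assume that it is nonempty. Then $\langle\,,\rangle$ is definite on $\Lie D$, so there is a primitive cocharacter $\lambda$ of $D^0$ with $\langle\lambda,\eta\rangle\ne0$. The formula $u\cdot(h,x)=(h\exp u\lambda,x)$ defines a free circle action which commutes with $Z$. An orbit of this action determines a $Z$-bundle over a 2-torus which has a connection of constant curvature $\pm\lambda$. By Chern--Weil theory, the character $\chi$ of the orbit has weight $\pm\langle\lambda,-\rangle$ on $\Lie D$. Hence $|\chi(q)|=e^{\mp2\pi\langle\lambda,\eta\rangle}\ne1$. The Borel construction is thus a circle bundle on whose fibres $\cL(q)$ has no cohomology. Its untwisted cohomology vanishes, and so does its twisted cohomology.
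\end{proof}

\subsection{Passing to leaves}

From now on $q=g$ lies in $G$. For a leaf $J=\{g\}\times hS$ of a sector $Y$, let $N_J\le N$ be its stabiliser and let $\cZ_J$ be the part of $\cZ(X)$ over $J$. Dropping the coordinate $g$ embeds $\cZ_J$ in $(\Lambda X)^g$.

\begin{lemma}\label{abelian}
Restriction gives an isomorphism
\[
{}^\kappa H^*_{Z(g)}\big((\Lambda X)^g;\cL(g)\big)\cong\bigoplus_J{}^\kappa H_S^*\big(\cZ_J;\cL(g)\big)^{N_J/S},
\]
where $J$ runs over the $Z(g)$-conjugacy classes of leaves with first coordinate $g$.
\end{lemma}

\begin{proof}
By Lemma \ref{sectors}(iii), the map $\coprod_JZ(g)\times_{N_J}\cZ_J\to(\Lambda X)^g$ is an equivariant map of compact spaces. Its fibre over $(h,x)$ is the space of leaves through $(g,h)$. By Lemma \ref{sectors}(i) this is the space of maximal tori of $Z(g,h)^0$, which has the rational cohomology of a point. Now apply the Vietoris--Begle theorem to finite-dimensional approximations of the Borel constructions, and use that $N_J/S$ is finite.
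\end{proof}

\begin{lemma}\label{twist}
For a suitable choice of the sign of $\kappa$, the following hold for every leaf $J$.
\begin{enumerate}[(i)]
\item The $N_J$-equivariant flat line bundles $\cL(g)|_J$ and $\cL|_J$ are isomorphic.
\item The image of $\kappa$ in $H^3_{N_J}(J)$ is represented by the Cartan form $c\langle db,\xi\rangle$, where $\xi\in\fs$ is the equivariant parameter and $c\ne0$ is a normalising constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We compare holonomies. A loop in $J_{hN_J}$ is given by a path in $J$ together with an element of $N_J$ which identifies its ends. The corresponding connection on the 3-torus is the product of two commuting connections. One is the flat $D$-connection on the $s$-circle defined by $g$. The other is a $Z(g)$-connection $\theta$ on the complementary 2-torus $\Sigma'$. The bundle of $\theta$ and the multiplication $D\times Z(g)\to G$ give a map $BD\times\Sigma'\to BG$. Since $\kappa$ is the transgression of $\ell$, the character $\chi$ of the loop is the integral over $\Sigma'$ of the pullback of $\ell$.

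Now keep $\theta$ fixed and let the $D$-connection be arbitrary, over an arbitrary manifold. Integrating the Cheeger--Simons character of $\ell$ over $\Sigma'$ gives a natural differential character of $D$-connections. Its characteristic class is $\chi$, and its curvature is the Chern--Weil form of $\chi$. By the uniqueness statement in \cite[Theorem 2.2]{CS}, it is the holonomy of the line bundle associated to $\chi$. So the holonomy of $\cL$ around our loop is $\chi(g)^{\pm1}$, with a sign that depends only on conventions. We choose the sign of $\kappa$ so that it agrees with the holonomy of $\cL(g)$.

(ii) It is enough to compute in $H^3_S(J)$. The map $S^1\times J\times BS\to BG$ factors through $BA$, and $A^0=S$. The universal class in $H^2(BA;\fs)$ pulls back to $\xi\pm dt\,db$. Integrating half of its square over $t$ gives $\pm\langle db,\xi\rangle$.
\end{proof}

For one leaf in each conjugacy class we fix an isomorphism as in (i), and an equivalence of twisting forms as in (ii). These choices do not involve $X$.

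\subsection{The K-theoretic pure system}

On $J\times X/S$ consider the sheaf of $S$-invariant forms on open subsets of $J\times X$, with values in $\cL$ and with coefficients in the ring $\C[[\fs]]$ of formal power series in $\xi$. Give it the differential
\[
\nabla-\iota_\xi+c\langle db,\xi\rangle ,
\]
where $\nabla$ is the covariant exterior derivative on $J\times X$. Restrict this complex of c-soft sheaves to the closed subset $\cZ_J/S$. As $J$ varies, the restrictions form a complex $\cK(X)$ of c-soft sheaves on $Q(X)$.

The sections of $\cK(X)$ over $\cZ_J/S$ form the colimit of the twisted Cartan complexes of the invariant neighbourhoods of $\cZ_J$. Choose a finite $A$-CW structure on $X$ \cite{Illman}, and a triangulation of $J$ in which the intersections with the occurring flats are subcomplexes. Then $\cZ_J$ is an $A$-subcomplex of $J\times X$, so it has arbitrarily small neighbourhoods which deformation retract onto it equivariantly. The cohomology of the colimit is therefore ${}^\kappa H^*_S(\cZ_J;\cL)$.

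\begin{proposition}\label{kpure}
The complexes $\cK(X)$ are part of a pure system in which, $W$-equivariantly,
\[
H_c^r(F;\cF_F)\cong\bigoplus_{I}H^r(I;\cL),
\]
where $I$ runs over the leaves of $F$ and $\cL|_I$ is regarded as a local system.
\end{proposition}

\begin{proof}
Write $b=b'+b''$ and $\xi=\xi'+\xi''$ according to $\fs=\fs_F\oplus\fs_F^\perp$. On a leaf $I$ of $F$, let $\cF_F$ be the local system of those sections $\phi$ of $\cL[[\fs_F]]$ which satisfy
\[
(\nabla+c\langle db',\xi'\rangle)\phi=0.
\]
Extend $\phi$ in the $b''$ directions by parallel transport, and put
\[
\epsilon_F(\phi):=\phi\cdot e^{-c\langle b'',\xi''\rangle},
\]
taken constant along $X$. This is a cocycle, and the construction commutes with $W$ and with pullback.

Near a point $(y,x)\in F\times X_F$, multiplication by $e^{c\langle b,\xi\rangle}$ removes the twisting term from the differential. The cohomology of the stalk of $\cK(X)$ is thus the completed Borel cohomology of the orbit $Sx$, namely $\cL_y[[\fs_F]]$. The same operation sends $\epsilon_F(\phi)$ to the parallel section with value $\phi(y)$. So $\epsilon_F$ is a quasi-isomorphism.

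Let $\lambda_1,\dots,\lambda_r$ be a basis of the cocharacter lattice of $S_F$, and let $\rho_j$ be the monodromy of $\cL|_I$ along $\lambda_j$. The cohomology $H^*(I;\cF_F)$ is the Koszul cohomology of the elements
\[
\rho_je^{-c\langle\lambda_j,\xi'\rangle}-1\ \in\ \C[[\fs_F]],\qquad j=1,\dots,r.
\]
If some $\rho_j\ne1$, then one of these elements is a unit. The cohomology then vanishes, as does $H^r(I;\cL)$. Otherwise they form a regular sequence which generates the maximal ideal, because $\langle\,,\rangle$ is nondegenerate on $\fs_F$. In both cases the cohomology is concentrated in degree $r$, and setting $\xi'=0$ identifies it with $H^r(I;\cL)$.

Finally, $I$ contains a generic point $y$. The space $I\setminus\{y\}$ is empty or has the homotopy type of an $(r-1)$-dimensional complex. Hence $H^r_{\{y\}}(I;\cF_F)\to H^r(I;\cF_F)$ is surjective.
\end{proof}

\section{The comparison}\label{s6}

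\subsection{Proofs of the main results}

The last ingredient is the following fact, which we prove in Section \ref{periods}.

\begin{proposition}\label{theta}
For each negative flat $F$ of rank $r$ there is an isomorphism
\[
\bigoplus_{I}H^r(I;\cL)\xrightarrow{\ \sim\ }H^r(F;\cO(\cL|_F)),
\]
where $I$ runs over the leaves of $F$. These isomorphisms commute with the action of $W$.
\end{proposition}

\begin{proof}[Proof of Theorems A and B]
Write $\mathcal V(X)$ for the space displayed in Theorem B. It is finite-dimensional by Lemmas \ref{sectors}(iii) and \ref{flats}(i). Proposition \ref{ellpure} and Theorem \ref{split} give a natural isomorphism ${}^\ell\Ell_G^*(X)\cong\mathcal V(X)$.

Now consider the direct sum of the completions of ${}^\kappa K_G^*(\Lambda X)\otimes\C$ at all maximal ideals of $R(G)\otimes\C$. By Theorem \ref{fht} and Lemmas \ref{unitary}, \ref{abelian} and \ref{twist}, it is the sum of the groups ${}^\kappa H^*_S(\cZ_J;\cL)^{N_J/S}$ over the $G$-conjugacy classes of leaves. A leaf determines its sector. So such a conjugacy class is the same thing as a conjugacy class of sectors together with a $W$-orbit of leaves in a representative $Y$, and the sum is
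\[
\bigoplus_Y\big(H^*\Gamma_c(Q(X);\cK(X))\big)^W .
\]
By Proposition \ref{kpure}, Theorem \ref{split} and Proposition \ref{theta}, this is naturally isomorphic to $\mathcal V(X)$. In particular only finitely many completions are nonzero. The ring $R(G)\otimes\C$ is a finitely generated $\C$-algebra, so a finitely generated module with this property has finite length and is the direct sum of its completions. Hence ${}^\kappa K_G^*(\Lambda X)\otimes\C\cong\mathcal V(X)$, naturally in $X$.
\end{proof}

\subsection{Examples}

\begin{example}\label{o2}
Let $G=O(2)$ and $\ell=-mp_1$ with $m>0$, and let $\sigma$ be a reflection. Up to conjugacy, the sectors are the elliptic curve $SO(2)\times SO(2)$ and the six points $(\sigma,\pm1)$, $(\pm1,\sigma)$, $(\sigma,\pm\sigma)$. These points correspond to nontrivial bundles.

At a fixed point of $W$, its action on $\cL$ is given by the Cheeger--Simons invariants of homomorphisms $\Z^3\to(\Z/2)^2\le O(2)$. Any such homomorphism kills a primitive vector. The flat connection therefore extends over $D^2\times\Sigma$, and the action is trivial. So each of the six points contributes a line. On the curve, $\cL^{-1}$ has degree $2m$, the group $W=\Z/2$ acts by inversion, and the invariants in \eqref{verlinde} are the odd theta functions. Thus both theories have dimension $6$ in even degree and $m-1$ in odd degree.
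\end{example}

\begin{example}\label{sharp}
Let $G=U(1)$ act on $X=S^2$ by the standard rotation, and let $m>0$. At level $-mc_1^2$, the flat $Y$ contributes $2\cdot2m$ dimensions in Theorem B and the origin $o\in Y$ contributes one. So the K-theory has total dimension $4m+1$ at both levels $\pm mc_1^2$. At level $+mc_1^2$, the sheaf of Proposition \ref{sheaf} is $\cL\oplus\cL(-o)$ with $\deg\cL=2m$, and the elliptic cohomology has dimension $4m-1$. Hence Theorem A fails at positive levels.
\end{example}

\subsection{Periods of theta functions}\label{periods}

The following argument is the classical correspondence between theta functions and Bohr--Sommerfeld leaves. Compare \cite{Sn} for the role of top-degree cohomology, and \cite{Weitsman} for the case of flat connections on a torus.

\begin{proof}[Proof of Proposition \ref{theta}]
We may assume that $r>0$. Both $H^r(I;\cL)$ and $H_r(I;\cL)$ are the tensor product of the orientation line of $I$ with the space of parallel sections of $\cL|_I$. By Serre duality, the target is dual to $H^0(F;\cL^{-1}\otimes\Omega_F^r)$. We send an orientation of $I$ and a parallel section $\sigma$ to the functional
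\[
\vartheta\longmapsto\int_I\sigma\,\vartheta .
\]
This construction commutes with $W$.

Let $\Pi\subset\fs_F$ be the cocharacter lattice of $S_F$, and let $\Pi^*\supset\Pi$ be its dual with respect to $\langle\,,\rangle$. Put $n=|\Pi^*/\Pi|$. By \eqref{chern} and the Riemann--Roch theorem, the target has dimension $n$. By \eqref{chern} and Stokes' theorem, translating a leaf by $a\in\fs_F$ multiplies its holonomy along $\lambda\in\Pi$ by $e^{\pm2\pi i\langle a,\lambda\rangle}$. So exactly $n$ leaves have trivial holonomy, and the source also has dimension $n$. It is therefore enough to show that $\vartheta=0$ if all its periods vanish.

Trivialise $\Omega^r_F$ by a translation-invariant form. Choose the origin on a leaf with trivial holonomy, and pass to the cover $\fs_F\times S_F$ of $F$ on which $a$ is single-valued. Parallel transport in the $a$ directions, starting from a parallel section over this leaf, trivialises $\cL^{-1}$. Its connection becomes $d+2\pi i\langle a,db\rangle$. Expand
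\[
\vartheta=\sum_{\nu\in\Pi^*}f_\nu(a)\,e^{2\pi i\langle\nu,b\rangle}.
\]
The Cauchy--Riemann equations $(\nabla_a+\tau\nabla_b)\vartheta=0$ say that $f_\nu(a)$ is a constant multiple of $e^{-\pi i\tau\langle a+\nu,a+\nu\rangle}$. On the leaf $a=-\nu$, the function $e^{-2\pi i\langle\nu,b\rangle}$ is a parallel section of $\cL$, and the corresponding period of $\vartheta$ is a nonzero multiple of $f_\nu(-\nu)$. If all periods vanish, then every $f_\nu$ vanishes identically, and $\vartheta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} Ando, M., 2000. Power operations in elliptic cohomology and representations of loop groups. {\em Transactions of the American Mathematical Society}, 352, pp.~5619--5666.

\bibitem{ABG} Ando, M., Blumberg, A.J. and Gepner, D., 2010. Twists of K-theory and TMF. {\em Proceedings of Symposia in Pure Mathematics}, 81, pp.~27--63.

\bibitem{Atiyah} Atiyah, M.F., 1974. {\em Elliptic operators and compact groups}. Lecture Notes in Mathematics 401, Springer.

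\bibitem{BET} Berwick-Evans, D. and Tripathy, A., 2021. A de Rham model for complex analytic equivariant elliptic cohomology. {\em Advances in Mathematics}, 380, 107575.

\bibitem{BG} Block, J. and Getzler, E., 1994. Equivariant cyclic homology and equivariant differential forms. {\em Annales scientifiques de l'\'Ecole Normale Sup\'erieure}, 27, pp.~493--527.

\bibitem{BFM} Borel, A., Friedman, R. and Morgan, J.W., 2002. Almost commuting elements in compact Lie groups. {\em Memoirs of the American Mathematical Society}, 157(747).

\bibitem{BK} Bouaziz, E. and Khan, A.A., 2026. Equivariant elliptic cohomology via loop spaces. {\em arXiv:2611.05707}.

\bibitem{CS} Cheeger, J. and Simons, J., 1985. Differential characters and geometric invariants. In {\em Geometry and topology}, Lecture Notes in Mathematics 1167, pp.~50--80. Springer.

\bibitem{DH} Dai, G. and Han, F., 2026. Elliptic Chern characters and elliptic Atiyah--Witten formula. {\em arXiv:2601.18126}.

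\bibitem{Devoto} Devoto, J.A., 1996. Equivariant elliptic homology and finite groups. {\em Michigan Mathematical Journal}, 43, pp.~3--32.

\bibitem{Freed} Freed, D.S., 2002. Classical Chern--Simons theory, Part 2. {\em Houston Journal of Mathematics}, 28, pp.~293--310.

\bibitem{FHT0} Freed, D.S., Hopkins, M.J. and Teleman, C., 2008. Twisted equivariant K-theory with complex coefficients. {\em Journal of Topology}, 1, pp.~16--44.

\bibitem{FHT3} Freed, D.S., Hopkins, M.J. and Teleman, C., 2011. Loop groups and twisted K-theory III. {\em Annals of Mathematics}, 174, pp.~947--1007.

\bibitem{FQ} Freed, D.S. and Quinn, F., 1993. Chern--Simons theory with finite gauge group. {\em Communications in Mathematical Physics}, 156, pp.~435--472.

\bibitem{Ganter} Ganter, N., 2009. Hecke operators in equivariant elliptic cohomology and generalized Moonshine. In {\em Groups and symmetries}, CRM Proceedings and Lecture Notes 47, pp.~173--209.

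\bibitem{Groj} Grojnowski, I., 2007. Delocalised equivariant elliptic cohomology. In {\em Elliptic cohomology}, London Mathematical Society Lecture Note Series 342, pp.~114--121.

\bibitem{Illman} Illman, S., 1983. The equivariant triangulation theorem for actions of compact Lie groups. {\em Mathematische Annalen}, 262, pp.~487--501.

\bibitem{Kitchloo} Kitchloo, N., 2019. Quantization of the modular functor and equivariant elliptic cohomology. {\em Contemporary Mathematics}, 729, pp.~157--177.

\bibitem{Luecke} Luecke, K., 2022. Completed K-theory and equivariant elliptic cohomology. {\em Advances in Mathematics}, 410.

\bibitem{Lurie} Lurie, J., 2009. A survey of elliptic cohomology. In {\em Algebraic Topology: The Abel Symposium 2007}, pp.~219--277. Springer.

\bibitem{Rezk} Rezk, C., 2020. Looijenga line bundles in complex analytic elliptic cohomology. {\em Tunisian Journal of Mathematics}, 2, pp.~1--42.

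\bibitem{Siu} Siu, Y.-T., 1969. Analytic sheaf cohomology groups of dimension $n$ of $n$-dimensional noncompact complex manifolds. {\em Pacific Journal of Mathematics}, 28, pp.~407--411.

\bibitem{Sn} \'Sniatycki, J., 1977. On cohomology groups appearing in geometric quantization. In {\em Differential geometrical methods in mathematical physics}, Lecture Notes in Mathematics 570, pp.~46--66. Springer.

\bibitem{Spong} Spong, M., 2024. Equivariant elliptic cohomology and the 2-loop groupoid. {\em arXiv preprint}, May 2024.

\bibitem{Weitsman} Weitsman, J., 1991. Quantization via real polarization of the moduli space of flat connections and Chern--Simons gauge theory in genus one. {\em Communications in Mathematical Physics}, 137, pp.~175--190.

\bibitem{Willerton} Willerton, S., 2008. The twisted Drinfeld double of a finite group via gerbes and finite groupoids. {\em Algebraic \& Geometric Topology}, 8, pp.~1419--1457.

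\bibitem{Witten} Witten, E., 1987. Elliptic genera and quantum field theory. {\em Communications in Mathematical Physics}, 109, pp.~525--536.

\end{thebibliography}
\end{document}
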